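\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LL}{\mathfrak{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
We prove that every group is the outer automorphism group of a torsion-free nilpotent group of class two. More precisely, for every $c\geq 2$ we show: (1) for every group $H$ and every infinite cardinal $\lambda\geq |H|$ there are $2^\lambda$ torsion-free nilpotent groups $G$ of class exactly $c$ and size $\lambda$ with $\Out(G)\cong H$; (2) if $H$ is finite, then $G$ can be taken of finite rank; (3) among the countable torsion-free nilpotent groups of class $c$, those without outer automorphisms form a complete co-analytic set. The first result strengthens the theorem of G\"obel and Paras for metabelian groups, and the theorem of Dugas and G\"obel, who prescribed a quotient of $\Out(G)$ for nilpotent $G$. Class two is best possible.
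\end{abstract}

\title[Outer Automorphism Groups of Nilpotent Groups]{Every Group is the Outer Automorphism Group of a Nilpotent Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Not every group is an automorphism group, but Matumoto \cite{matumoto} proved that every group has the form $\Out(G)=\Aut(G)/\Inn(G)$. One can then measure the richness of a class of groups by asking whether $G$ can always be found inside the class.

\begin{definition}
A class $\mathcal{C}$ of groups \emph{realizes} the group $H$ if $\Out(G)\cong H$ for some $G\in\mathcal{C}$.
\end{definition}

The simple groups \cite{DGG}, the locally finite $p$-groups \cite{BG} and the torsion-free metabelian groups \cite{GP} realize every group. The abelian groups do not realize the group of order $3$. Indeed, if inversion is the identity on an abelian group, then the group is a vector space over $\mathbb{F}_2$, and its automorphism group is trivial or contains an involution. The nilpotent groups of class two lie between the abelian and the metabelian groups, and as far as we know the following has remained open, even with no bound on the class.

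\begin{question}\label{the_question}
Do the nilpotent groups realize every group?
\end{question}

We answer this positively, in every class $c\geq 2$ and in every infinite cardinality $\lambda\geq|H|$.

\medskip

Let us review what was known. Nilpotent groups tend to have outer automorphisms. Gasch\"utz \cite{gaschutz} proved that finite non-abelian $p$-groups have them, and Zalesskii \cite{zal71} extended this to infinite nilpotent $p$-groups. Schenkman and Haimo asked whether the same holds for torsion-free nilpotent groups. Zalesskii \cite{zal72} found a counterexample, which is the case $H=1$ of Question~\ref{the_question}; see also \cite{fournelle}. For general $H$, the known theorems prescribe a \emph{quotient} of $\Out(G)$. Heineken and Liebeck \cite{HL} obtained every finite group as the automorphism group of a finite $p$-group of class two modulo the central automorphisms. The closest result to ours is that of Dugas and G\"obel \cite{DG90,DG92}, who obtained arbitrary groups as $\Aut(G)/\mathrm{Stab}(G)$ with $G$ torsion-free of class two; see also \cite{GP01}. Here $\mathrm{Stab}(G)\cong\Hom(G/Z(G),Z(G))$ consists of the automorphisms acting trivially on $Z(G)$ and on $G/Z(G)$. Later realization theorems, such as \cite{BT,BW,PR}, use groups which are far from soluble.

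\medskip

To pass from a quotient to $\Out(G)$ itself in class two, every homomorphism $G\to Z(G)$ has to be commutation with an element of $G$, while all the symmetries coming from $H$ are kept. We build $G$ inside a rational Lie algebra $W\oplus Y$, where $W$ is a free $\Q H$-module and $Y$ is the space of $H$-coinvariants of $\bigwedge^2W$. We mark countably many ideals by making them divisible by distinct primes. These are chosen so that the central automorphisms preserving them are inner, and so that every automorphism acts on $W$ as a unit $u=\sum u_hh$ of $\Z H$. One further ideal, which is not homogeneous, imposes the equation $\sum u_h^2=\sum u_h$, and this forces $u\in H$.

\begin{notation}
``Class $c$'' means nilpotency class exactly $c$. We write $\mathrm{TFN}(c)_\omega$ for the standard Borel space of torsion-free nilpotent groups of class $c$ with domain $\omega$.
\end{notation}

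\begin{theorem}\label{main1}
Let $c\geq 2$, let $H$ be a group and let $\lambda\geq |H|$ be an infinite cardinal. There are $2^\lambda$ pairwise non-isomorphic torsion-free nilpotent groups $G$ of class $c$ and cardinality $\lambda$ such that $\Aut(G)=\Inn(G)\rtimes H$. In particular $\Out(G)\cong H$.
\end{theorem}

\begin{theorem}\label{main2}
For every $c\geq 2$, every finite group is the outer automorphism group of a torsion-free nilpotent group of class $c$ and finite rank.
\end{theorem}

\begin{theorem}\label{main3}
For every $c\geq 2$, the set $\{G\in\mathrm{TFN}(c)_\omega:\Out(G)=1\}$ is complete co-analytic.
\end{theorem}

Thus no Borel condition describes the countable counterexamples to the question of Schenkman and Haimo.

Some of our tools are standard. Marking subspaces by primes is a classical device of abelian group theory. Section~\ref{sec_rigid} is a version of the theory of modules with distinguished submodules of Corner \cite{corner}, Shelah \cite{shelah} and G\"obel and May \cite{GM}; we claim no novelty for it, but we prove the form we need. Theorem~\ref{main3} is a counterpart of results of Thomas \cite{thomas} on complete groups and of Paolini and Shelah \cite{PS} on rigid abelian and co-Hopfian nilpotent groups. As in \cite{PS}, its proof turns an infinite branch of a tree into an endomorphism which respects the marking primes.

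\section{Notations and preliminaries}

\subsection{General notations}

The letters $p,q$ denote primes, and $\Z_{(p)}$ is the ring of rationals with denominator prime to $p$. For a torsion-free abelian group $A$ we let $\Q A=\Q\otimes A$ and $A_{(p)}=\Z_{(p)}A\subseteq\Q A$. Homomorphisms are extended to $\Q A$ without a change of name. ``Linear'' means $\Q$-linear. We write $\Z^{(S)}$ and $\Q^{(S)}$ for the free abelian group and the vector space with basis $S$. Modules are left modules unless we say otherwise.

\subsection{Nilpotent groups}

We regard a nilpotent Lie algebra $L$ over $\Q$, of any dimension, as a torsion-free nilpotent group under the Baker--Campbell--Hausdorff product $x\cdot x'=x+x'+\frac12[x,x']+\cdots$. A subgroup of $L$ is \emph{full} if it contains a positive integer multiple of each element of $L$.

\begin{fact}[Mal'cev correspondence, see {\cite[Chapters 9 and 10]{khukhro}}]\label{malcev}
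Let $L,L'$ be nilpotent Lie algebras over $\Q$.
\begin{enumerate}[(1)]
\item In the group $L$ we have $x^n=nx$, and conjugation by $x$ is $\exp(\ad x)$.
\item The denominators in the terms of degree $\leq c$ of the product involve only primes $\leq c$.
\item A full subgroup of $L$ has the same class as $L$, and it has finite rank if $\dim L$ is finite.
\item Every homomorphism from a full subgroup of $L$ to a full subgroup of $L'$ extends uniquely to a Lie algebra homomorphism $L\to L'$.
\end{enumerate}
\end{fact}

\begin{definition}\label{def_local}
A \emph{local system} in $L$ is a family of full subgroups $G_p$, one for each prime $p$, such that:
\begin{enumerate}[(a)]
\item $rx\in G_p$ whenever $r\in\Z_{(p)}$ and $x\in G_p$;
\item each $x\in L$ belongs to $G_p$ for all but finitely many $p$.
\end{enumerate}
We then let $G=\bigcap_pG_p$ and $I_p(G)=\{x\in L:\Q x\subseteq G_p\}$.
\end{definition}

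\begin{claim}\label{local}
Let $(G_p)$ and $(G'_p)$ be local systems in $L$ and $L'$.
\begin{enumerate}[(1)]
\item $G$ is full, and $G_p=\{g/n: g\in G,\ n>0,\ p\nmid n\}$.
\item The extension to $L$ of a homomorphism $G\to G'$ maps $G_p$ into $G'_p$ and $I_p(G)$ into $I_p(G')$.
\item If $x\in G_p+Z(L)$ for all $p$, then $x\in G+Z(L)$, so $\exp(\ad x)$ restricts to an inner automorphism of $G$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Fullness follows from (b) and the fullness of each $G_p$. Let $x\in G_p$, and choose $k,n$ with $p\nmid n$ and $p^knx\in G$. By (a), $nx\in G_q$ for all $q\neq p$, so $nx\in G$. The other inclusion is (a). Item (2) follows from (1).

(3) Choose $z_p\in Z(L)$ with $x+z_p\in G_p$, and with $z_p=0$ for almost all $p$. Let $n>0$ be such that $nz_p\in G$ for all $p$. By the Chinese remainder theorem there are integers $e_p$ with $(e_p-1)/n\in\Z_{(p)}$ and $e_p/n\in\Z_{(q)}$ for all $q\neq p$. Put $z=\sum_pe_pz_p$. For each $q$, the element $z-z_q$ is a $\Z_{(q)}$-combination of the central elements $nz_p$ of $G$, so it lies in $G_q$. Hence $x+z=(x+z_q)\cdot(z-z_q)\in G_q$ for all $q$.
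\end{proof}

\subsection{Coinvariant exterior squares}

Fix a group $H$.

\begin{definition}
\begin{enumerate}[(1)]
\item For a $\Q H$-module $W$, let $\Omega(W)$ be the quotient of $\bigwedge^2_\Q W$ by the span of all $hv\wedge hw-v\wedge w$. Let $[v,w]$ be the class of $v\wedge w$. A module map $\rho$ induces a linear map $\Omega(\rho):[v,w]\mapsto[\rho v,\rho w]$.
\item For a free $\Z H$-module $F$, let $\Omega_0(F)$ be the subgroup of $\Omega(\Q F)$ generated by the $[v,w]$ with $v,w\in F$.
\item $\LL(F)$ is the Lie algebra $\Q F\oplus\Omega(\Q F)$ with $[(v,y),(w,y')]=(0,[v,w])$, and $\LL_0(F)$ is its Lie subring $F\oplus\Omega_0(F)$. The group $H$ acts on both by the automorphisms $h(v,y)=(hv,y)$.
\end{enumerate}
\end{definition}

If $B$ is a basis of the $\Z H$-module $F$, then $HB$ is a $\Z$-basis of $F$ on which $H$ acts freely. We write $w_x$ for the coefficient of $x\in HB$ in $w\in\Q F$.

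\begin{claim}\label{omega}
\begin{enumerate}[(1)]
\item If $W=W'\oplus W''$, then
\[
\Omega(W)=\Omega(W')\oplus[W',W'']\oplus\Omega(W'').
\]
If $W'$ is made a right module by $w'h=h^{-1}w'$, then $w'\otimes w''\mapsto[w',w'']$ is an isomorphism of $W'\otimes_{\Q H}W''$ onto $[W',W'']$.
\item $\Omega_0(F)$ is the $\Z$-span of a basis of $\Omega(\Q F)$.
\item For $x,x'\in HB$ there is a linear functional $\mu_{x,x'}$ on $\Omega(\Q F)$, integral on $\Omega_0(F)$, such that
\[
\mu_{x,x'}([v,w])=\sum_{h\in H}(v_{hx}w_{hx'}-v_{hx'}w_{hx}).
\]
\item If $|B|\geq2$, $w\in\Q F$ and $[w,v]\in\Omega_0(F)_{(p)}$ for all $v\in F$, then $w\in F_{(p)}$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), take coinvariants in $\bigwedge^2W=\bigwedge^2W'\oplus(W'\otimes_\Q W'')\oplus\bigwedge^2W''$. For (2), note that $H$ permutes the usual basis of $\bigwedge^2\Q F$ up to sign. A pair $\{x,x'\}$ whose members are interchanged by an element of $H$ has $[x,x']=0$. Choosing one pair from each remaining orbit gives a basis of $\Omega(\Q F)$ which spans $\Omega_0(F)$. The sum in (3) is finite, bilinear, alternating and $H$-invariant, which proves (3). For (4), given $x\in HB$ choose $x'$ in another orbit. Then $w_x=\mu_{x,x'}([w,x'])\in\Z_{(p)}$.
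\end{proof}

\section{The rigidity problem for systems of operators}\label{sec_rigid}

\begin{definition}
A sequence $(T_n:n<\omega)$ of endomorphisms of $\Z^{(S)}$ is a \emph{rigid system on $S$} if every linear map $\Q^{(S)}\to\Q^{(S)}$ commuting with all $T_n$ is a scalar.
\end{definition}

\begin{claim}\label{tensor}
Let $(T_n)$ be a rigid system on $S\neq\emptyset$, and let $M',M$ be vector spaces over $\Q$. Every linear map $f:M'\otimes\Q^{(S)}\to M\otimes\Q^{(S)}$ commuting with all $1\otimes T_n$ has the form $\psi\otimes1$.
\end{claim}

\begin{proof}
Fix $m'\in M'$ and write $f(m'\otimes s)=\sum_{t\in S}m_{s,t}\otimes t$. For every functional $\ell$ on $M$, the map $v\mapsto(\ell\otimes1)f(m'\otimes v)$ commutes with all $T_n$, so it is a scalar. Hence $m_{s,t}=0$ for $s\neq t$, and $m_{s,s}$ does not depend on $s$.
\end{proof}

When we define an operator on some members of a basis, it is understood to vanish on the others. The stationary set argument below is in the style of \cite{shelah}.

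\begin{claim}\label{rigid}
Every non-empty set carries a rigid system.
\end{claim}

\begin{proof}
It suffices to treat one set of each cardinality $\lambda>0$.

\smallskip\noindent\underline{Case 1}. $\lambda\leq\aleph_0$. List all matrix units, allowing repetitions.

\smallskip\noindent\underline{Case 2}. $\lambda$ is regular and uncountable. Let $S$ be the set of non-empty strictly decreasing finite sequences of ordinals $<\lambda$, and let $E=\{\delta<\lambda:\mathrm{cf}(\delta)=\omega\}$. For $\delta\in E$ fix an increasing sequence $(\eta_\delta(n):n<\omega)$ with limit $\delta$. The stationary set $E$ splits into $\lambda$ stationary sets \cite[Theorem~8.10]{jech}, so there is $g:E\to S$ all of whose fibres are stationary. Consider the following operators:
\begin{enumerate}[(a)]
\item $D$ deletes the last entry of each sequence of length $\geq2$;
\item $P\langle\delta\rangle=\langle\delta\rangle$, $\;J_n\langle\delta\rangle=\langle\eta_\delta(n)\rangle$ and $\Gamma\langle\delta\rangle=g(\delta)$, for $\delta\in E$ and $n<\omega$;
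\item $\Sigma s=\langle0\rangle$ for all $s\in S$.
\end{enumerate}
Suppose that $f$ commutes with all of them.

Let $V_\alpha$ be the span of the sequences whose last entry is $\geq\alpha$. Then $V_0=\Q^{(S)}$, $V_{\alpha+1}=DV_\alpha$, and $V_\alpha=\bigcap_{\beta<\alpha}V_\beta$ for limit $\alpha$. So $f$ preserves every $V_\alpha$. Using also $P$, we see that for $\delta\in E$ there are a finite set $u_\delta\subseteq\{\gamma\in E:\gamma\geq\delta\}$ and non-zero rationals $r_{\delta,\gamma}$ with
\[
f\langle\delta\rangle=\sum_{\gamma\in u_\delta}r_{\delta,\gamma}\langle\gamma\rangle .
\]
Let $\mathcal{C}$ be the club of those $\delta<\lambda$ such that, for all $\alpha<\delta$, only ordinals $<\delta$ occur in $f\langle\alpha\rangle$. Suppose that $\delta\in E\cap\mathcal{C}$, $u_\delta\neq\emptyset$ and $\gamma=\max u_\delta>\delta$. Choose $n$ so that $\eta_\gamma(n)$ exceeds $\delta$ and all other members of $u_\delta$. Then $\langle\eta_\gamma(n)\rangle$ has coefficient $r_{\delta,\gamma}\neq0$ in $J_nf\langle\delta\rangle=f\langle\eta_\delta(n)\rangle$, contradicting $\delta\in\mathcal{C}$. Thus $f\langle\delta\rangle\in\Q\langle\delta\rangle$ for $\delta\in E\cap\mathcal{C}$.

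Given $s\in S$, choose such a $\delta$ with $g(\delta)=s$. Then $f(s)=\Gamma f\langle\delta\rangle\in\Q s$. So $f$ is diagonal, and it is a scalar because it commutes with $\Sigma$.

\smallskip\noindent\underline{Case 3}. $\lambda$ is singular. Let $\kappa=\mathrm{cf}(\lambda)$, and write a set $S'$ of size $\lambda$ as a disjoint union of sets $S_i$, $i<\kappa$, of regular cardinality. Let $(T_{i,n})$ be rigid on $S_i$. On $\Z^{(S')}$ consider the operators $\bigoplus_iT_{i,n}$ for $n<\omega$, the projections onto the $\Z^{(S_i)}$, and an operator sending all of $S'$ to one element of $S'$. Only scalars commute with all of these. List them as $(R_i:i<\kappa)$, and let $(T_n)$ be a rigid system on $\kappa$. On $\Z^{(S')}\otimes\Z^{(\kappa)}$ take the operators $1\otimes T_n$ and $v\otimes i\mapsto R_iv\otimes i$. By \ref{tensor}, a linear map commuting with them is $\psi\otimes1$ with $\psi$ commuting with all $R_i$, so it is a scalar.
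\end{proof}

\begin{definition}\label{def_Hrigid}
Let $A$ be a free $\Z H$-module. A sequence $(T_n:n<\omega)$ of $\Z H$-endomorphisms of $A$ is \emph{$H$-rigid} if the following holds for every right $\Q H$-module $M$. Whenever $f:\Q A\to M\otimes_{\Q H}\Q A$ is $\Q$-linear and $fT_n=(1\otimes T_n)f$ for all $n$, there is $m\in M$ such that $f(a)=m\otimes a$ for all $a$.
\end{definition}

Adding further endomorphisms preserves $H$-rigidity. For trivial $H$, rigid systems are $H$-rigid by \ref{tensor}.

\begin{claim}\label{Hrigid}
If $|S|\geq|H|$, then the free $\Z H$-module with basis $S$ has an $H$-rigid sequence of endomorphisms.
\end{claim}

\begin{proof}
Write the module as $\Z H\otimes\Z^{(S)}$. Let $(T_n)$ be rigid on $S$, and let $s\mapsto h_s$ map $S$ onto $H$. Take the endomorphisms $1\otimes T_n$ and $u\otimes s\mapsto uh_s\otimes s$. The target of a map $f$ as in \ref{def_Hrigid} is $M\otimes_\Q\Q^{(S)}$, so by \ref{tensor} we have $f=\psi\otimes1$ with $\psi:\Q H\to M$. The last operator gives $\psi(uh)=\psi(u)h$ for all $h\in H$. Hence $m=\psi(1)$ is as required.
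\end{proof}

\section{The realization problem in class two}\label{sec_two}

\begin{hypothesis}\label{hyp}
In this section we fix:
\begin{enumerate}[(1)]
\item a group $H$, a free $\Z H$-module $A$ with basis $S$, and an element $s\in S$;
\item $\Z H$-endomorphisms $(T_n:n<\omega)$ of $A$, with $T_0=0$ and $T_1=1$;
\item pairwise distinct odd primes $p_*$ and $p(i,j,n)$, for distinct $i,j\in\{1,2,3\}$ and $n<\omega$. We call them the \emph{marking primes}.
\end{enumerate}
\end{hypothesis}

\begin{notation}
\begin{enumerate}[(1)]
\item $F=A^{(1)}\oplus A^{(2)}\oplus A^{(3)}$ is the sum of three copies of $A$, and $a^{(i)}$ is the copy of $a$ in the $i$-th one.
\item $X=\{ht^{(i)}:h\in H,\ t\in S,\ 1\leq i\leq 3\}$ is the natural $\Z$-basis of $F$.
\item $W=\Q F$, $Y=\Omega(W)$, $Y_0=\Omega_0(F)$ and $L=\LL(F)=W\oplus Y$.
\item $y_*=[s^{(2)},s^{(3)}]$, and $\varepsilon(w)=\sum\{w_x:x\in X\cap A^{(1)}\}$ for $w\in W$.
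\item We order $X$ linearly and let $Q(w)=\sum_{x<x'}w_xw_{x'}[x,x']\in Y$.
\end{enumerate}
\end{notation}

\begin{definition}\label{def_G}
\begin{enumerate}[(1)]
\item For each prime $p$ we define a decomposition $F=U_p\oplus C_p$ of $\Z H$-modules:
\begin{enumerate}[(a)]
\item if $p=p(i,j,n)$ and $\{i,j,k\}=\{1,2,3\}$, then
\[
U_p=\{a^{(i)}+(T_na)^{(j)}:a\in A\},\qquad C_p=A^{(j)}\oplus A^{(k)};
\]
\item if $p=p_*$, then $U_p=A^{(1)}$ and $C_p=A^{(2)}\oplus A^{(3)}$;
\item otherwise $U_p=0$ and $C_p=F$.
\end{enumerate}
Let $\rho_p:W\to\Q C_p$ be the projection along $\Q U_p$.
\item Define $\pi_p:L\to\LL(C_p)$ by
\[
\pi_p(w,y)=\begin{cases}(\rho_pw,\ \Omega(\rho_p)y)&\text{if }p\neq p_*,\\
(\rho_pw,\ \Omega(\rho_p)y-\varepsilon(w)y_*)&\text{if }p=p_*.\end{cases}
\]
\item For odd $p$ let $G_p=\pi_p^{-1}(\LL_0(C_p)_{(p)})$. Let
\[
G_2=\{(w,y):w\in F_{(2)},\ y-\tfrac12Q(w)\in(Y_0)_{(2)}\},
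\]
and let $G=\bigcap_pG_p$.
\end{enumerate}
\end{definition}

Each $\pi_p$ is a Lie algebra homomorphism; for $p_*$, the extra term is central and vanishes on $[L,L]$. Moreover $\pi_p$ commutes with $H$ and maps $\LL_0(F)$ into $\LL_0(C_p)$.

\begin{claim}\label{G_basic}
\begin{enumerate}[(1)]
\item $(G_p)$ is a local system of $H$-invariant subgroups of $L$. Hence $G$ is torsion-free of class two and $H$ acts on it.
\item The image of $G_p$ in $W$ is $V_p=\{w\in W:\rho_pw\in(C_p)_{(p)}\}$.
\item $G_p\cap Y=\{y\in Y:\Omega(\rho_p)y\in\Omega_0(C_p)_{(p)}\}$.
\item $I_p(G)=\ker\pi_p$.
\end{enumerate}
\end{claim}

\begin{proof}
For odd $p$, the set $G_p$ is an $H$-invariant Lie algebra over $\Z_{(p)}$ containing $\LL_0(F)_{(p)}$. It is a subgroup since $\frac12\in\Z_{(p)}$. This also gives \ref{def_local}(b). For $v,w\in F_{(2)}$, $r\in\Z_{(2)}$ and $h\in H$ we have, modulo $2(Y_0)_{(2)}$,
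\[
Q(v+w)\equiv Q(v)+Q(w)+[v,w],\qquad Q(rw)\equiv rQ(w),\qquad Q(hw)\equiv Q(w).
\]
The first congruence follows by expanding, and the second from $r^2\equiv r$. The third holds because $[hx,hx']=[x,x']$ and because, modulo $2$, $Q$ does not depend on the order of $X$. They show that $G_2$ is closed under products, under multiplication by $\Z_{(2)}$ (in particular under inverses), and under $H$. It is full as it contains $2\LL_0(F)$. Since $y_*\neq0$, the algebra $L$ has class two. This proves (1).

Items (2) and (3) are read off from the definition. For (2) with $p=p_*$, note that $w\in V_p$ is the image of $(w,\varepsilon(w)y_*)\in G_p$. Item (4) holds because, by \ref{omega}(2), neither $\LL_0(C_p)_{(p)}$ nor $G_2\subseteq\frac12\LL_0(F)_{(2)}$ contains a non-zero rational subspace.
\end{proof}

The next claim controls the central automorphisms.

\begin{claim}\label{central}
Suppose that $(T_n)$ is $H$-rigid. Let $f:W\to Y$ be linear, with $\Omega(\rho_p)f(U_p)=0$ for all $p=p(i,j,n)$. Then there is $w\in W$ such that $f(v)=[w,v]$ for all $v\in W$.
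\end{claim}

\begin{proof}
Let $M$ be $\Q A$ as a right module, as in \ref{omega}(1). Let $\theta_i:\Omega(\Q A)\to Y$ be induced by $a\mapsto a^{(i)}$, and for $k\neq i$ define
\[
\theta_{ki}:M\otimes_{\Q H}\Q A\to Y,\qquad\theta_{ki}(b\otimes a)=[b^{(k)},a^{(i)}].
\]
By \ref{omega}(1) these maps are injective, $\theta_{ki}$ and $\theta_{ik}$ have the same image, and $Y$ is the direct sum of the six distinct images. The assumption for $n=0$ says that
\[
f(a^{(i)})=\theta_i\,g_i(a)+\sum_{k\neq i}\theta_{ki}\,f_{ki}(a)
\]
for uniquely determined linear maps $g_i$ and $f_{ki}$.

Let $p=p(i,j,n)$ and let $k$ be the third index. The map $\rho_p$ fixes $A^{(j)}$ and $A^{(k)}$ and sends $a^{(i)}$ to $-(T_na)^{(j)}$. So $\Omega(\rho_p)$ sends the images of $\theta_i$, $\theta_j$ and $\theta_{ij}$ into the image of $\theta_j$, and
\[
\Omega(\rho_p)\theta_{kj}=\theta_{kj},\qquad\Omega(\rho_p)\theta_{ki}=-\theta_{kj}(1\otimes T_n).
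\]
Consider the equation
\begin{equation}\tag{$\star$}
\Omega(\rho_p)f\big(a^{(i)}+(T_na)^{(j)}\big)=0.
\end{equation}
Its component in the image of $\theta_{kj}$ reads $f_{kj}T_n=(1\otimes T_n)f_{ki}$. For $n=1$ we get $f_{kj}=f_{ki}$. Now $H$-rigidity gives $b_k\in M$ with $f_{ki}(a)=b_k\otimes a$ for both $i\neq k$.

Put $w=\sum_kb_k^{(k)}$. The map $v\mapsto[w,v]$ also satisfies the assumption of the claim. Subtracting it from $f$, we may assume that all $f_{ki}$ vanish, and we must show that $f=0$. As $\Omega(-1)$ is the identity, $(\star)$ with $n=1$ now says that $g_i+g_j=0$. This holds for all three pairs of indices, so $g_1=g_2=g_3=0$.
\end{proof}

\begin{theorem}\label{class_two}
If $(T_n)$ is $H$-rigid, then $\Aut(G)=\Inn(G)\rtimes H$.
\end{theorem}

\begin{proof}
Inner automorphisms act trivially on $L/Y=W$, whereas $H$ acts faithfully there. As $G$ is full, $H$ embeds in $\Aut(G)$ and meets $\Inn(G)$ trivially.

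Let $\varphi\in\Aut(G)$. By \ref{malcev} and \ref{local}, $\varphi$ extends to an automorphism of $L$ which preserves every $G_p$ and every $\ker\pi_p$. Since $Y=[L,L]$, we can write
\[
\varphi(v,y)=(\alpha v,\ f(v)+\zeta y),\qquad\text{where }\zeta[v,v']=[\alpha v,\alpha v'].
\]
For $p=p(i,j,n)$ and $v\in U_p$ we have $(v,0)\in\ker\pi_p$. Therefore:
\begin{enumerate}[$(*_0)$]
\item $\alpha(U_p)\subseteq\Q U_p$ and $\Omega(\rho_p)f(U_p)=0$ for all $p=p(i,j,n)$.
\end{enumerate}

\begin{enumerate}[{$(*_1)$}]
\item There is $u=\sum_hu_hh\in\Q H$ such that $\alpha v=uv$ for all $v\in W$.
\end{enumerate}
Apply $(*_0)$. The case $n=0$ shows that $\alpha$ preserves each $\Q A^{(i)}$. The case $n=1$ shows that it acts on all three copies by the same map of $\Q A$. The general case shows that this map commutes with every $T_n$. Now use $H$-rigidity with $M=\Q H$.

\begin{enumerate}[$(*_2)$]
\item $u$ is a unit of $\Z H$, and so $\sum_hu_h=\pm1$.
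\end{enumerate}
Given any prime $p$, choose $k$ with $A^{(k)}\subseteq C_p$. By \ref{G_basic}(2), $\alpha$ preserves $V_p$, so $us^{(k)}\in V_p$. As $\rho_p$ fixes $us^{(k)}$, all $u_h$ lie in $\Z_{(p)}$. Thus $u\in\Z H$. The same argument for $\varphi^{-1}$ provides an inverse of $u$ in $\Z H$.

\begin{enumerate}[$(*_3)$]
\item $u\in H$.
\end{enumerate}
The element $(s^{(1)},y_*)$ lies in $\ker\pi_{p_*}$. Hence so does its image
\[
\big(us^{(1)},\ f(s^{(1)})+[us^{(2)},us^{(3)}]\big).
\]
Since $\rho_{p_*}=\rho_{p(1,2,0)}$, by $(*_0)$ the map $\Omega(\rho_{p_*})$ kills $f(s^{(1)})$. We obtain
\[
[us^{(2)},us^{(3)}]=\Big(\sum_hu_h\Big)[s^{(2)},s^{(3)}].
\]
Applying the functional $\mu_{s^{(2)},s^{(3)}}$ of \ref{omega}(3) gives $\sum_hu_h^2=\sum_hu_h$. By $(*_2)$ both sides equal $1$. As the $u_h$ are integers, one of them is $1$ and the others are $0$.

\smallskip
Composing $\varphi$ with the action of $u^{-1}$, we may assume that $\alpha$ is the identity, and then so is $\zeta$. By $(*_0)$ and \ref{central}, there is $w\in W$ with $\varphi(v,y)=(v,y+[w,v])$. That is, $\varphi=\exp(\ad(w,0))$.

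\begin{enumerate}[$(*_4)$]
\item $(w,0)\in G_p+Y$ for every $p$.
\end{enumerate}
Let $v\in C_p$. By \ref{G_basic}(2) there is $g=(v,y)\in G_p$, and $g^{-1}\cdot\varphi(g)=(0,[w,v])$ lies in $G_p$. By \ref{G_basic}(3), $[\rho_pw,v]\in\Omega_0(C_p)_{(p)}$. The module $C_p$ has a basis with at least two elements, so \ref{omega}(4) gives $\rho_pw\in(C_p)_{(p)}$. Thus $w\in V_p$, which proves $(*_4)$.

\smallskip
By $(*_4)$ and \ref{local}(3), $\varphi$ is an inner automorphism of $G$.
\end{proof}

\section{The realization problem in higher class}\label{sec_higher}

For each $c\geq3$ we construct one group $N$ of class $c$ and finite rank without outer automorphisms. We then multiply it by the groups of Section~\ref{sec_two}.

\begin{hypothesis}
In this section $c\geq3$, until the proofs of Theorems \ref{main1} and \ref{main2}. We let $R_0=\Z[x,y]/(x,y)^c$ and $R=\Q R_0$. We let $\mm$ be the maximal ideal of $R$, and $M=R\oplus R$.
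\end{hypothesis}

\begin{definition}\label{def_N}
\begin{enumerate}[(1)]
\item Let $R'$ be $R$ or $\Q[y]/(y^c)$, with maximal ideal $\mm'$, and let $n\in\{1,2\}$. Then $K(R',n)$ is the Lie algebra $(R')^n\oplus\mm'$ with
\[
[(m,\xi),(m',\xi')]=(\xi m'-\xi'm,\ 0).
\]
It has class $c$ and center $(\mm')^{c-1}(R')^n$. For such an algebra $K'$, let $K'_0$ be the Lie subring of elements with integer coefficients. Put $K=K(R,2)=M\oplus\mm$.
\item $\Phi$ is the finite set of all $x+ry+g\in R_0$, where $r\in\{0,\dots,c\}$ and $g$ is zero or a monomial of degree $\geq2$. For $f\in\Phi$, the substitution $x\mapsto f$, $y\mapsto y$ is an automorphism of $R_0$, since its linear part is invertible over $\Z$. So $R_0/fR_0=\Z[y]/(y^c)$.
\item The \emph{marking maps} are the following finitely many Lie homomorphisms:
\begin{enumerate}[(a)]
\item the three maps $K\to K(R,1)$ which send $((a,b),\xi)$ to $(a,\xi)$, to $(b,\xi)$ and to $(a-b,\xi)$;
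\item the maps $\pi_{f,\ell}:K\to K(R/fR,2)$ given by
\[
\pi_{f,\ell}(m,\xi)=\big(\overline{m}-\ell(\xi)(y^{c-1},0),\ \overline{\xi}\,\big).
\]
Here $f\in\Phi$, bars denote reduction modulo $f$, and $\ell:\mm\to\Q$ is zero or a coordinate functional for the basis of monomials.
\end{enumerate}
\item Index the marking maps as $\tau_p$ by distinct primes $p>c$, and let $\tau_p=\mathrm{id}_K$ for the other primes $p>c$. For $p>c$ let $N_p=\tau_p^{-1}((K'_0)_{(p)})$, where $K'$ is the target of $\tau_p$. For $p\leq c$ let $N_p=K$. Finally, let $N=\bigcap_pN_p$.
\end{enumerate}
\end{definition}

Each $\tau_p$ maps $K_0$ onto $K'_0$ and $Z(K)$ onto $Z(K')$. Each $N_p$ is a Lie algebra over $\Z_{(p)}$ containing $K_0$, and it is a subgroup by \ref{malcev}(2). So $(N_p)$ is a local system, and $N$ is torsion-free of class $c$ and finite rank. We have $I_p(N)=\ker\tau_p$ for $p>c$, and $I_p(N)=K$ for $p\leq c$.

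\begin{claim}\label{K_inner}
Every automorphism $\varphi$ of $K$ which preserves the kernels of the marking maps has the form $\exp(\ad k)$ with $k\in K$.
\end{claim}

\begin{proof}
The maps $\exp(\ad k)$ form a group and preserve all ideals, so we may compose $\varphi$ with them. The kernels in \ref{def_N}(3)(a) are the two summands and the diagonal of $M$. Hence $\varphi$ preserves $M$ and acts on both coordinates by the same linear bijection $\psi$ of $R$. Write
\[
\varphi(m,\xi)=(\psi m+d(\xi),\ \sigma\xi),
\]
where $d:\mm\to M$ is linear and $\sigma$ is a linear bijection of $\mm$. Since $\varphi$ preserves brackets,
\[
\psi(\xi a)=\sigma(\xi)\psi(a),\qquad\sigma(\xi)d(\xi')=\sigma(\xi')d(\xi)\qquad(\xi,\xi'\in\mm,\ a\in R).
\]
The first identity and the surjectivity of $\psi$ show that $\sigma$ is multiplicative. As $\ker\pi_{f,0}=fM\oplus fR$, we have $d(fR)\subseteq fM$ for all $f\in\Phi$.

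\begin{enumerate}[{$(*_1)$}]
\item $\sigma$ is the identity, and $\psi$ is multiplication by some $v\in1+\mm$.
\end{enumerate}
Fix $f\in\Phi$. Since $\varphi$ preserves the center, $\psi(y^{c-1})\equiv\kappa y^{c-1}$ modulo $fR$ for some $\kappa\in\Q$. For $\xi\in fR$, the element $(\ell(\xi)(y^{c-1},0),\xi)$ lies in $\ker\pi_{f,\ell}$. So does its image under $\varphi$, and as $d(\xi)\in fM$ this gives $\kappa\ell(\xi)=\ell(\sigma\xi)$. Letting $\ell$ vary, we see that $\sigma$ is multiplication by $\kappa$ on $fR$. In particular $\kappa\neq0$ and $\kappa f^2=\sigma(f^2)=\kappa^2f^2$. Since $c\geq3$ we have $f^2\neq0$, so $\kappa=1$. Taking $f=x$ and $f=x+y$ shows that $\sigma$ is the identity. Then $\psi$ is multiplication by $v=\psi(1)$, and the constant term of $v$ is $\kappa=1$.

\smallskip
The map $\exp(\ad(0,-\log v))$ sends $(m,\xi)$ to $(v^{-1}m,\xi)$, so we may assume that $\psi$ is the identity. Next, write $d(x)=xm_0$ with $m_0\in M$. The map $\exp(\ad(m_0,0))$ sends $(m,\xi)$ to $(m-\xi m_0,\xi)$, so we may also assume that $d(x)=0$.

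\begin{enumerate}[$(*_2)$]
\item $d=0$.
\end{enumerate}
For $\xi\in\mm$ we have $xd(\xi)=\xi d(x)=0$. So both coordinates of $d(\xi)$ are homogeneous polynomials of degree $c-1$. Let $f=x+ry+g\in\Phi$. Looking at terms of lowest degree, we get $fR\cap\mm^{c-1}=(x+ry)\mm^{c-2}$. Hence the coordinates of $d(f)$ are divisible by $x+ry$ in $\Q[x,y]$. A form of degree $c-1$ which is divisible by $x+ry$ for $r=1,\dots,c$ is zero. Thus $d(x+ry)=rd(y)$ gives $d(y)=0$. Then $d(x+ry+g)=d(g)$ gives $d(g)=0$ for every monomial $g$ of degree $\geq2$. This proves $(*_2)$ and the claim.
\end{proof}

\begin{theorem}\label{N_inner}
Every automorphism of $N$ is inner.
\end{theorem}

\begin{proof}
By \ref{local}(2) and \ref{K_inner}, an automorphism of $N$ extends to a map $\exp(\ad k)$ which preserves every $N_p$. By \ref{local}(3) it suffices to show that $k\in N_p+Z(K)$ for all $p$. This is trivial for $p\leq c$.

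Let $p>c$. Let $K'$ be the target of $\tau_p$, let $k'=\tau_p(k)=(m,\xi)$, and let $\Delta=(K'_0)_{(p)}=\tau_p(N_p)$. The map $E=\exp(\ad k')$ preserves $\Delta$, and hence so does
\[
\ad k'=\sum_{j=1}^{c-1}\frac{(-1)^{j-1}}{j}(E-1)^j.
\]
Applying $\ad k'$ to a standard generator of the module $(R')^n$ shows that the coefficients of $\xi$ lie in $\Z_{(p)}$. Applying it to $(0,y)$ shows the same for $ym$, and therefore for the terms of $m$ of degree $<c-1$. Thus $k'\in\Delta+Z(K')$. Since $\tau_p$ maps $Z(K)$ onto $Z(K')$, we get $k\in N_p+Z(K)$.
\end{proof}

\begin{claim}\label{product}
Let $G$ and $G'$ be groups as in \ref{def_G}, whose marking primes exceed $c$ and all the primes indexing marking maps in \ref{def_N}(4). Then every isomorphism $G\times N\to G'\times N$ maps $G$ onto $G'$ and $N$ onto $N$. In particular $\Aut(G\times N)=\Aut(G)\times\Inn(N)$.
\end{claim}

\begin{proof}
By \ref{N_inner}, it is enough to show that all homomorphisms $N\to G$ and $G\to N$ are trivial, as the same then holds for $G'$. We use \ref{local}(2). In the first direction, $I_2(N)=K$ and $I_2(G)=0$. In the second, for $p=p(i,j,0)$ we have $\Q A^{(i)}\subseteq I_p(G)$ and $I_p(N)=0$, and the three spaces $\Q A^{(i)}$ generate the Lie algebra $L$.
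\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $|S|=\lambda$. By \ref{Hrigid}, the free $\Z H$-module $A$ on $S$ has an $H$-rigid sequence, which we index as $(T_n:n\geq3)$. For $B\subseteq S$ let $P_B$ be the coordinate projection of $A$ onto the submodule with basis $B$. Let $G[B]$ be the group of \ref{def_G} for $T_0=0$, $T_1=1$, $T_2=P_B$ and these $T_n$, with marking primes independent of $B$. It is torsion-free of class two and has cardinality $\lambda$. By \ref{class_two}, $\Aut(G[B])=\Inn(G[B])\rtimes H$.

An isomorphism $G[B]\to G[B']$ extends to an automorphism of $L$ which maps each $I_p(G[B])$ into $I_p(G[B'])$. Step $(*_1)$ in the proof of \ref{class_two}, applied with the indices $n\neq2$, shows that it acts on $W$ as multiplication by some $u\in\Q H$. The prime $p(1,2,2)$ then gives $P_B(ua)=P_{B'}(ua)$ for all $a\in\Q A$. Multiplication by $u$ is onto, so $B=B'$. This proves the theorem for $c=2$.

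For $c\geq3$, choose the marking primes as in \ref{product} and take the groups $G[B]\times N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Apply \ref{Hrigid} with a finite set $S$ of size $|H|$, and add $0$ and $1$ to the sequence. Then $L$ is finite-dimensional, so $G$ has finite rank. Use \ref{class_two} for $c=2$, and also \ref{product} for $c\geq3$.
\end{proof}

\section{The classification problem for groups without outer automorphisms}

A tree is a subset of $\omega^{<\omega}$ closed under initial segments. The well-founded trees, i.e.\ those with no infinite branch, form a complete co-analytic set \cite[27.1]{kechris}. We reduce this set to the one in Theorem~\ref{main3} by a Borel map.

\begin{hypothesis}
In this section $H$ is trivial and $(t_i:i<\omega)$ lists the non-empty members of $\omega^{<\omega}$ without repetitions. We let $S=\{e_i,b_i,t_i:i<\omega\}$, where the $e_i$ and $b_i$ are new distinct symbols, and $A=\Z^{(S)}$.
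\end{hypothesis}

\begin{definition}\label{def_tree}
For a tree $\Theta$, consider the operators $0$, $1$ and:
\begin{enumerate}[(a)]
\item for each pair $i,j<\omega$, the operator $E_{ij}:e_j\mapsto e_i$;
\item the operators $\Sigma$ and $J$, where $\Sigma e_i=t_i$ and $Jb_i=e_i$ for all $i$;
\item the operator $D_\Theta$, which sends $b_{i+1}$ to $b_i$ and deletes the last entry of each $t\in\Theta$ of length $\geq2$.
\end{enumerate}
Let $G[\Theta]$ be the group of \ref{def_G} for these operators. Their order, the element $s$ and the marking primes are chosen independently of $\Theta$.
\end{definition}

\begin{claim}\label{tree}
$\Theta$ is well-founded if and only if $\Out(G[\Theta])=1$.
\end{claim}

\begin{proof}
Suppose that $\Theta$ is well-founded. By \ref{class_two} it is enough to show that the operators form a rigid system. Let $f$ commute with them. From $E_{00}$ we get $f(e_0)\in\Q e_0$, and after subtracting a scalar we may assume that $f(e_0)=0$. Using $E_{i0}$ and $\Sigma$, we see that $f$ kills all $e_i$ and all $t_i$. Also $E_{jj}f(b_i)=0$ for all $j$, and $Jf(b_i)=0$, so $f(b_i)$ lies in the span of the $t_j$. Since $D_\Theta f(b_{i+1})=f(b_i)$, each sequence in the support of $f(b_i)$ has an immediate successor which lies in $\Theta$ and in the support of $f(b_{i+1})$. As $\Theta$ has no infinite branch, all these supports are empty, and $f=0$.

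Now let $\beta$ be an infinite branch of $\Theta$, and define $\nu:A\to A$ by $\nu(b_i)=\beta\restriction(i+1)$. Then $\nu$ commutes with $D_\Theta$, and its composites with $E_{ij}$, $\Sigma$ and $J$ vanish in both orders. Let $\nu$ act on all three copies of $A$ in $F$. It preserves every $U_p$ and $C_p$, so it commutes with every $\rho_p$. Put $w=e_0^{(2)}$, and consider the mutually inverse automorphisms of $L$
\[
\varphi_\pm(v,y)=(v,\ y\pm[w,\nu v]).
\]
For $v\in V_p$ we have $\Omega(\rho_p)[w,\nu v]=[\rho_pw,\nu\rho_pv]\in\Omega_0(C_p)_{(p)}$. By \ref{G_basic}(2) and (3), both maps preserve every $G_p$. So $\varphi_+$ is an automorphism of $G[\Theta]$.

Here $Y=\bigwedge^2W$, and an inner automorphism changes $(v,y)$ by an element of $W\wedge v$. For $v=b_0^{(1)}$ the vectors $w$, $\nu v$ and $v$ are linearly independent, so $w\wedge\nu v\notin W\wedge v$. Hence $\varphi_+$ is not inner.
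\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The condition $\Out(G)=1$ says that every permutation of $\omega$ which is an automorphism of $G$ is conjugation by some $g\in\omega$. So it is co-analytic.

All the groups $G[\Theta]$ are infinite subgroups of one countable group $L$. For fixed $x\in L$ and $p$, whether $x\in G_p$ depends only on which of finitely many sequences belong to $\Theta$. Hence $\{\Theta:x\in G[\Theta]\}$ is closed. Listing $G[\Theta]$ in the order of a fixed enumeration of $L$, we get a Borel map from trees to $\mathrm{TFN}(2)_\omega$. It is the required reduction by \ref{tree}. For $c\geq3$, choose the marking primes as in \ref{product} and use $\Theta\mapsto G[\Theta]\times N$.
\end{proof}

\end{document}
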